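# Minimal time for coherent population transfer in lattice systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast on-site potentials can transfer population in a lattice with fixed hopping. On any lattice without loops, the minimal time between two arbitrary states is set by a convex condition on the populations alone. Every longer time is attained with unit fidelity by a bounded driving potential. For a uniform chain of $N$ bonds with hopping energy $K$, the minimal end-to-end time is $(\hbar/2K)[N+\kappa N^{1/3}+o(N^{1/3})]$. The constant $\kappa$ is given by a variational problem and satisfies $1.68<\kappa<2.04$. The same time suffices to reverse the ground state of a tilted lattice, for which fast-forward driving needs at least $(\hbar/2K)(4/3-o(1))N\ln N$.

## I. Introduction

Adiabatic control of a quantum system is reliable but slow, and a slow process is exposed to noise. Counterdiabatic driving [1] and fast-forward scaling [2] reach the adiabatic target sooner. In a lattice the hopping limits the current that a bond can carry, so no choice of potential makes the transfer arbitrarily fast.

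Masuda and Rice [3] derived the fast-forward potential for a lattice and applied it to three and four sites of a tilted optical lattice. They observed that the control time has a lower limit. Later work treated general finite systems [4] and bridged, approximately, intervals in which the fast-forward phase does not exist [5]. The bound on the current and the inversion from populations to potential are also known in lattice density functional theory [6].

For a long chain, measure time in units of $\hbar/2K$. Perfect transfer with a static Hamiltonian takes at least about $\pi N/2$ [7]. Time-dependent potentials do better numerically [8], and every protocol needs at least the time $N$ [9]. A group-velocity argument gave $N$ as the minimal time, with end corrections taken to be independent of $N$ [10]. The dispersive scale $N^{1/3}$ is familiar from approximate transfer by wave packets and by tuned boundary couplings [11]. Recent time-optimal results concern a fixed sum of squared couplings, few-site lattices, or boundary control [12].

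In this paper we optimize over all on-site potentials and demand exact transfer. We prove that the velocity bound is attained to leading order, and that the correction to it grows as $\kappa N^{1/3}$. Treating fast controls as free follows Ref. [13]. The use of convexity in populations and currents is borrowed from optimal transport [14].

In Sec. II we find the minimal time and the driving potential for a lattice without loops. In Sec. III we treat the long chain and compare with the fast-forward protocol. Section IV describes extensions and limitations. Two Appendices contain the remaining proofs.

## II. Minimal control time in discrete systems

We set $\hbar=1$ and consider a finite tree. A change of gauge makes all hopping amplitudes negative, so that

$$i\dot\Psi_m=-\sum_l K_{ml}\Psi_l+V_m(t)\Psi_m ,\tag{1}$$

with $K_{ml}=K_b>0$ on each bond $b=(m,l)$. Write $\Psi_m=\sqrt{p_m}\,e^{if_m}$, and let $Q_b$ be the total population on the $l$ side of $b$. When all $p_m>0$, Eq. (1) is equivalent to

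$$\dot Q_b=2K_b\sqrt{p_mp_l}\,\sin(f_l-f_m),\tag{2}$$

$$V_m=-\dot f_m+\sum_lK_{ml}\sqrt{p_l/p_m}\,\cos(f_l-f_m).\tag{3}$$

These are the equations of Ref. [3], with the populations no longer tied to an eigenstate. Since $\dot Q_b=2K_b\,\mathrm{Im}(\Psi_m^*\Psi_l)$ even when there are nodes, every evolution obeys

$$|\dot Q_b|\le 2K_b\sqrt{p_mp_l}\quad\text{for all } b.\tag{4}$$

Call a Lipschitz path of probability vectors *admissible* if it satisfies Eq. (4) almost everywhere. Let $T(p,q)$ be the infimum of the durations of admissible paths from $p$ to $q$.

Admissible paths can be reversed, slowed, paused and concatenated. Because the geometric mean is concave, *a mixture of admissible paths is admissible*. Let $\delta_m$ denote unit population on site $m$. For any joint distribution $\pi$ with marginals $p$ and $q$, mixing gives

$$T(p,q)\le\max\{T(\delta_m,\delta_l):\pi_{ml}>0\}.\tag{5}$$

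The right side is finite, because the path $p_l=1-p_m=\sin^2K_bt$ crosses a bond in the time $\pi/2K_b$.

**Result 1.** *Let $\Psi^i$ and $\Psi^f$ be any normalized states, with populations $p$ and $q$. No potential drives $\Psi^i$ to $\Psi^f$ in a time less than $T(p,q)$. For every $T_F>T(p,q)$, a bounded, piecewise smooth, real potential does so exactly in the time $T_F$.*

The first statement is Eq. (4). For the second, fix $\epsilon>0$ and proceed in three steps.

*Removing nodes.* Apply a constant potential $\Lambda v_m$ with distinct $v_m$ and large $\Lambda$. The spectrum is then simple. The eigenvector localized at site $k$ has, at site $m$, the leading component $\prod K_b/[\Lambda(v_l-v_k)]\neq0$, where the product runs along the unique path from $k$ to $m$. Thus no eigenvector has a node, and no $\Psi_m(t)$ vanishes identically. By analyticity, all amplitudes are nonzero at small $t>0$.

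*Removing phases.* Ramp all $f_m$ linearly to zero, let the populations follow Eq. (2), and take $V_m$ from Eq. (3). If the ramp is short, the populations stay positive. These two steps reach a positive state $\sqrt{p'}$ within the time $\epsilon$. By time reversal, some positive state $\sqrt{q'}$ can be driven to $\Psi^f$ within the time $\epsilon$. Both evolutions are admissible, so $T(p',q')\le T(p,q)+2\epsilon$.

*Connecting the positive states.* Take a nearly shortest path from $p'$ to $q'$, and mix it with the constant path $p'$ with a small weight $\beta$. The mixture is strictly positive. Its endpoint can be joined to $q'$ by a straight segment of duration $O(\beta)$. Slow the path by the factor $1+\epsilon$, pause at both ends, and mollify in time. Mollification is a mixture, so the resulting smooth positive path satisfies Eq. (4) strictly. Define

$$f_l-f_m=\arcsin\frac{\dot Q_b}{2K_b\sqrt{p_mp_l}},\tag{6}$$

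with $f=0$ at one site. On a tree this determines smooth phases that vanish at both ends, and Eq. (3) gives the driving potential. The total time approaches $T(p,q)$ as $\epsilon,\beta\to0$ and can be lengthened by pausing. This proves Result 1.

If Eq. (1) contains a nonlinear term $c|\Psi_m|^2\Psi_m$, we subtract $cp_m(t)$ from the potential. The minimal time is therefore independent of the mean-field interaction.

## III. Site-to-site population transfer in a long chain

Take sites $0,\dots,N$ with uniform hopping, and set $2K=1$. With $Q_m=\sum_{l>m}p_l$, Eq. (4) becomes

$$|\dot Q_m|\le\sqrt{p_mp_{m+1}}=\inf_\vartheta\tfrac12\left(e^{\vartheta}p_m+e^{-\vartheta}p_{m+1}\right).\tag{7}$$

Let $T_n=T(\delta_0,\delta_n)$. Merging all sites beyond a given site into that site preserves admissibility. Hence $T_n$ is nondecreasing and is unchanged if the chain is extended. Also $T_n\le\pi n$. By Eq. (5),

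$$T(p,q)\le T_n\quad\text{if $p$ and $q$ can be coupled with } |m-l|\le n.\tag{8}$$

In particular, $T_N$ is the largest minimal time over all pairs of states.

Let $a_1=-2.338\ldots$ and $a_1'=-1.0187\ldots$ be the first zeros of the Airy function $\mathrm{Ai}$ and of $\mathrm{Ai}'$. Let $z_*$ be the median of the probability density proportional to $\mathrm{Ai}^4$ on $(a_1,\infty)$.

**Result 2.** *There is a constant $\kappa$ such that*

$$T_N=N+\kappa N^{1/3}+o(N^{1/3}),\tag{9}$$

$$1.68<(9/2)^{1/3}|a_1'|\le\kappa\le2|z_*|\le2|a_1'|<2.04.\tag{10}$$

*Equation (9) also holds for $T(p^N,q^N)$ if, for every $\epsilon>0$, the populations of $p^N$ and $q^N$ farther than $\epsilon N^{1/3}$ from sites $0$ and $N$, respectively, tend to zero.*

Thus tolerating an infidelity that vanishes as $N\to\infty$ does not reduce the correction. Quadrature by hand gives $2|z_*|\approx1.88$; no proof depends on this decimal value.

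### A. The continuum problem

Use the moving coordinates $x=h(m-t)$ and $s=h^3t$, with $h$ small. For a probability measure $\rho_s$ on the line, put $Q_s(x)=\rho_s((x,\infty))$. Expansion of Eq. (7) with $\vartheta=h\theta$ leads to the operator

$$L_\theta=\tfrac16\partial_x^2-\tfrac12\theta\,\partial_x+\tfrac12\theta^2 .$$

We call a measurable family $\rho_s$ a *passage* if, for all real $\theta$ and all $s_1<s_2$,

$$Q_{s_2}-Q_{s_1}\le\int_{s_1}^{s_2}L_\theta\rho_s\,ds\tag{11}$$

as distributions in $x$. We define

$$\kappa=\inf\{d:\text{ a passage on }[0,1]\text{ leads from }\delta_0\text{ to }\delta_{-d}\}.\tag{12}$$

Appendix A proves Eq. (9), and its extension to $p^N,q^N$, with this constant. Here we prove Eq. (10).

For a positive smooth density $\rho=\phi^4$,

$$L_\theta\rho=\Gamma\rho+\frac\rho2\Big(\theta-\frac{\rho'}{2\rho}\Big)^2,\qquad \Gamma=\frac{\rho''}{6\rho}-\frac{\rho'^2}{8\rho^2}=\frac{2\phi''}{3\phi}.\tag{13}$$

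Equation (11) then says that the velocity $v=\partial_sQ/\rho$ is at most $\Gamma$. Passages are preserved by translation, by mixing, by the scaling $(x,s)\to(\lambda x,\lambda^3s)$, and by the *mirror map* $(x,s)\to(-d-x,1-s)$. They may contain jumps that decrease $Q$.

A passage from $\delta_0$ to $\delta_{-d}$ has all exponential moments. To see this, take $\mu>0$ and $y=e^{\mu x}/(1+\epsilon e^{\mu x})$, which obeys $|y'''|\le\mu^3y$. Test Eq. (11) against $y'$ with $\theta=0$. Gronwall's inequality and the limit $\epsilon\to0$ give $\int e^{\mu x}d\rho_s\le e^{\mu^3s/6}$. The mirror map covers negative exponents.

Such a passage can also be smoothed. Let $\eta$ be a narrow probability density proportional to $\exp[-1/(r^2-x^2)]$ on $|x|<r$. Its $\Gamma$ is bounded below, so $\eta(x+Cs)$ is a passage for large $C$. Convolve $\rho_s$ with $\eta$, and extend it beyond both ends of $[0,1]$ by this drifting packet. Then mollify over a very short time and rescale to unit duration.

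For any $w>0$ this yields a smooth passage on $[0,1]$ that starts within distance $w$ of $0$ and ends within distance $w$ of $-d$. At each time it is a probability measure convolved with a fixed smooth kernel supported in $[-w,w]$. Its derivatives decay faster than any exponential.

### B. Lower bound on the delay

For a smoothed passage let $G(\mu,s)=\ln\int e^{\mu x}\rho_s\,dx$, with $\mu\ge0$. The inequality $\partial_sQ\le L_\theta\rho$ now holds pointwise, so $\theta$ may depend on $x$. Multiplying by $\mu e^{\mu x}$ and integrating by parts gives

$$\partial_sG\le\mu\Big\langle\frac{\mu^2}6+\frac{\mu\theta+\theta'}2+\frac{\theta^2}2\Big\rangle .$$

The average has weight $e^{\mu x-G}\rho$, whose mean is $G_\mu$ and whose variance is $G_{\mu\mu}>0$. The choice $\theta=-\mu/2-(x-G_\mu)/2G_{\mu\mu}$ gives

$$\partial_sG\le\frac{\mu^3}{24}-\frac{\mu}{8G_{\mu\mu}} .\tag{14}$$

In particular $G\le\mu w+\mu^3s/24$. Optimizing Markov's inequality over $\mu$ gives

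$$Q_s(x)\le\exp\Big[-\tfrac{4\sqrt2}3\,(x-w)^{3/2}s^{-1/2}\Big],\qquad x>w.\tag{15}$$

Equality holds in Eq. (14) for the function $k(\mu s^{1/3})$ if $k(u)$ satisfies $3/k''=u^2-8k'$. With $\gamma=(8/9)^{1/3}$, a solution with $k(0)=0$ is given parametrically by

$$k'=\frac z\gamma,\qquad u=-3\gamma\frac{\mathrm{Ai}'(z)}{\mathrm{Ai}(z)},\qquad z\ge a_1' .$$

Here $du/dz=3\gamma\,\mathrm{Ai}(z)^{-2}\int_z^\infty\mathrm{Ai}^2>0$. Hence $k$ is strictly convex, $k'(0)=a_1'/\gamma$, and $k\sim u^3/24$ at large $u$.

For $\epsilon>0$ define

$$\bar G=k\big(\mu(s+\epsilon)^{1/3}\big)+\mu\big[w+|k'(0)|\epsilon^{1/3}+\epsilon s\big].$$

Then $G\le\bar G$ at $s=0$, at $\mu=0$, and for all sufficiently large $\mu$. At a positive maximum of $G-\bar G$ we would have $\partial_sG\ge\partial_s\bar G$ and $G_{\mu\mu}\le\bar G_{\mu\mu}$. Equation (14) would then give $\partial_sG\le\partial_s\bar G-\epsilon\mu$, a contradiction. So $G\le\bar G$ everywhere.

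Dividing by $\mu$ and letting $\mu\to0$ and $\epsilon\to0$, we find that the mean position obeys

$$\bar x(s)\le w-|a_1'|(9s/8)^{1/3}.$$

Applied to the mirror passage, this gives $\bar x(1/2)\ge-d-w+|a_1'|(9/16)^{1/3}$. Combining the two bounds at $s=1/2$ and letting $w\to0$ yields $d\ge(9/2)^{1/3}|a_1'|$.

### C. Upper bound on the delay

Let $\phi=\mathrm{Ai}$ on $(a_1,\infty)$ and $\phi=0$ elsewhere. Consider the normalized density

$$B_s(x)\propto\ell^{-1}\phi^4(x/\ell),\qquad\ell=\ell(s)=(2s)^{1/3}.\tag{16}$$

Its velocity is $x\dot\ell/\ell=2x/3\ell^3$, which equals $\Gamma$ by Airy's equation. Thus $B_s$ is a passage starting from $\delta_0$.

We follow $B_s$ until $s=1/2$, where $\ell=1$, and then jump to its mirror image with $d=-2z_*$. The jump is allowed if

$$\Delta(y)=\int_{z_*+y}^\infty\phi^4-\int_{-\infty}^{z_*-y}\phi^4\ge0\qquad(y\ge0).$$

We check this by the single-crossing argument used for mean–median–mode inequalities [15]. We have $\Delta(0)=\Delta(\infty)=0$, and $\Delta'$ has the sign of $D(y)=\phi(z_*-y)-\phi(z_*+y)$. At a zero $y>0$ of $D$, the points $z_\pm=z_*\pm y$ lie on opposite sides of the maximum of $\phi$. Airy's equation and an integration by parts give

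$$\phi'(z_-)^2-\phi'(z_+)^2=\int_{z_-}^{z_+}\big[\phi^2-\phi(z_\pm)^2\big]dz>0 .$$

Hence $D'<0$ at every such zero. It follows that $D$ is first positive and then negative, so $\Delta\ge0$. Positivity of $D$ near $y=0$ also gives $z_*\ge a_1'$. This completes the proof of Eq. (10).

### D. A tilted lattice

The model of Ref. [3] has $V_m=KFm$. The task is to pass from the ground state at $F=F_0$ to that at $F=-F_0$. For fixed $F_0>0$ these states lie, on average, a bounded distance from opposite ends of the chain (Appendix B). Their minimal transfer time is therefore given by Eq. (9).

The fast-forward protocol keeps the populations equal to those of the instantaneous ground state $\phi_m(F)$. By Eq. (7), any schedule $F(t)$ then requires

$$T_F\ge\int_{-F_0}^{F_0}\max_m\frac{|\partial_FQ_m|}{\phi_m\phi_{m+1}}\,dF.\tag{17}$$

**Result 3.** *For fixed $F_0>0$, the right side of Eq. (17) is at least $(4/3-o(1))N\ln N$.*

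The proof is in Appendix B. The optimal protocol is thus faster than every fast-forward schedule by a factor that diverges with $N$.

## IV. Comments

The lower bounds use only Eq. (4). They remain true for mixed states, and for time-dependent complex hopping of modulus at most $K$. Counterdiabatic terms within that hopping budget therefore give no gain. The bounds also hold for bosons with arbitrary density-dependent interactions, if $p_m$ is the mean fraction of particles on site $m$, because $|\langle b_m^\dagger b_l\rangle|^2\le\langle n_m\rangle\langle n_l\rangle$. For end-to-end transport this adds $\kappa N^{1/3}$ to the bound of Ref. [9].

Site-to-site transfer in a uniform rectangular lattice of any dimension is also covered. The minimal time for a displacement $(n_1,n_2,\dots)$ is $T_{\max_i|n_i|}$. Indeed, each coordinate marginal obeys Eq. (7) by the Cauchy–Schwarz inequality, and a sum of one-dimensional driving potentials performs the transfers simultaneously.

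We have not found $\kappa$ in closed form, nor the minimal time for general lattices with loops. Each driving potential is bounded, but we give no bound that is uniform as $T_F$ approaches the minimal time. A limit on the available field strength may lengthen the transfer.

## Appendix A: Convergence to the continuum problem

### 1. From the lattice to a passage

Suppose that $T(p^N,q^N)<N+dN^{1/3}$ for infinitely many $N$. Pause the paths so that their duration is $T=N+dN^{1/3}$. Put $h=T^{-1/3}$ and $\rho^h_s=\sum_mp_m(t)\,\delta_{h(m-t)}$.

Let $y$ be smooth, with $y'\ge0$ compactly supported. Equation (7) with $\vartheta=h\theta$ gives

$$\begin{aligned}\frac d{ds}\int y\,d\rho^h_s&\le\frac1{h^3}\int\Big\{\tfrac12e^{h\theta}[y(x+h)-y(x)]+\tfrac12e^{-h\theta}[y(x)-y(x-h)]-hy'\Big\}d\rho_s^h\\&=\int\Big(\frac{y'''}6+\frac{\theta y''}2+\frac{\theta^2y'}2\Big)d\rho^h_s+O(h).\end{aligned}\tag{A1}$$

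Thus $\int y\,d\rho_s^h-C_ys$ is bounded and nonincreasing for a suitable constant $C_y$. By Helly's theorem and a diagonal argument, a subsequence of $\rho^h_s$ converges on $[-\infty,\infty]$ for every $s$. The limits at $s=0$ and $s=1$ are $\delta_0$ and $\delta_{-d}$.

Take $\theta=0$ and let $y$ rise from $0$ to $1$ across $[R,2R]$. Equation (A1) bounds the limiting mass beyond $2R$ by $O(R^{-3})$. The mirror argument does the same on the left, so no mass escapes. The time integral of Eq. (A1) then converges to Eq. (11), and so $d\ge\kappa$.

Since $T(p^N,q^N)\le T_N$, it remains to bound $T_N$ from above.

### 2. From a profile to the lattice

**Lemma.** *Let $\rho_s$ be probability densities on a compact time interval, with $\rho,\rho',\rho''$ and $\partial_sQ$ continuous. Suppose that $\rho_s$ is positive exactly on a bounded interval with continuously moving ends. Near each end let $\rho=y^4g(y,s)$, where $y$ is the distance to that end, $g$ is smooth and positive, and $\partial_yg(0,s)=0$. If $v$ is bounded and $v\le\Gamma-\epsilon$ for some $\epsilon>0$, then*

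$$Q_m(t)=Q_{h^3t}\big(h(m+\tfrac12-t)\big)$$

*is admissible for all small $h$.*

*Proof.* Put $A_\pm=\int_0^1\rho(x\pm hu)\,du$. The populations on either side of the bond are $hA_\mp$. Where $\rho=0$ we have $\dot Q_m=0$, and elsewhere $\dot Q_m=h\rho(1+h^2v)>0$. It therefore suffices to show that

$$\tfrac12\ln(A_+A_-/\rho^2)\ge h^2(\Gamma-\epsilon).\tag{A2}$$

At distance at least $y_0>0$ from the ends, the left side is $h^2\Gamma+o(h^2)$ by Taylor's theorem.

Near an end write $\ln g=\text{const}+\alpha y^2+O(y^3)$, so that $\Gamma=\alpha+O(y)$. Put $\xi=h/y$. For constant $g$, direct integration gives

$$\frac{A_+A_-}{\rho^2}=\begin{cases}1+\frac25\xi^4-\frac15\xi^6+\frac1{25}\xi^8,&\xi\le1,\\[2pt] \frac15\big(\xi^{-1}+2+2\xi+\xi^2+\frac15\xi^3\big),&\xi\ge1.\end{cases}$$

Both expressions are at least $1+\frac15\min(\xi^4,1)$.

For general $g$, this ratio is multiplied by the two averages of $g(y\pm hu)/g(y)$ over $u\in[0,1]$, with weights proportional to $(1\pm\xi u)_+^4$. If $\xi\ge\xi_0>0$, then $y=O(h)$ and both averages are $1+O(h^2)$. Equation (A2) follows in this range.

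If $\xi\le\xi_0$, the weights have moments $\langle u\rangle_\pm=\frac12\pm\frac\xi3+O(\xi^2)$ and $\langle u^2\rangle_\pm=\frac13+O(\xi)$. By Jensen's inequality, the logarithms of the two averages sum to at least

$$h(\ln g)'\big[\langle u\rangle_+-\langle u\rangle_-\big]+\tfrac12h^2(\ln g)''\big[\langle u^2\rangle_++\langle u^2\rangle_-\big]+O(h^3)=2h^2[\alpha+O(\xi+y)].$$

Choosing $\xi_0$ and $y_0$ small, and then $h$ small, proves Eq. (A2). ∎

As a first application, take $\rho\propto\cos^4(\pi x/2)$ on $|x|<1$, drifting with $v=-2<\Gamma=-\pi^2/6$. By Eq. (8), this packet can be loaded from one site and unloaded into one site in a time $O(1/h)$. The choice $h=N^{-1/3}$ gives $T_N\le N+O(N^{1/3})$.

Call the elapsed lattice time minus the distance advanced the *delay*. A jump that decreases $Q$, between two profiles in an interval of length $D$, costs a delay of only $o(1/h)$. Indeed, place the second profile $n=\lceil D/h\rceil$ sites ahead. The monotone coupling moves population by at most $n+2$ sites, and Eq. (8) bounds the time by $T_{n+2}\le n+O(n^{1/3})$.

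### 3. A nearly optimal protocol

Fix a small $\epsilon>0$. Take a smoothed passage with $d<\kappa+\epsilon<2.1$ and $w=\epsilon$. It may have gaps and infinite tails, so the Lemma does not yet apply. We repair both defects by mixing in two Airy profiles.

Choose $\sigma>0$ with $3\ell(\sigma)\le\epsilon$, and $\beta>0$ with $2\beta<\int_4^\infty B_\sigma\,dx$. Let $\chi$ be a smooth step of fixed shape that falls from $1$ to $0$ across $[R,R+1]$. Replace $Q$ by $\chi Q$, and cut off the left tail in the mirror fashion. Call the resulting density $\tilde\rho$.

The first three derivatives of $Q$ in $x$ are bounded by $CQ_s(x-2w)$, and the coefficient of $\theta^2$ in $L_\theta\tilde\rho-\chi L_\theta\rho$ is nonnegative. Hence on $[R,R+1]$

$$\partial_s\tilde Q\le L_\theta\tilde\rho+E(1+|\theta|),\qquad E=C'Q_s(R-2w),$$

with $C'$ independent of $R$. Now set

$$\hat\rho_s(x)=(1-2\beta)\tilde\rho_s(x)+\beta B_{s+\sigma}(x)+\beta B_{1-s+\sigma}(-d-x).\tag{A3}$$

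On $[R,R+1]$, the Airy asymptotics give for $b=\beta B_{s+\sigma}$

$$b=\exp\Big[-\big(\tfrac{4\sqrt2}3+o(1)\big)R^{3/2}(s+\sigma)^{-1/2}\Big],\qquad\theta_b\equiv\frac{b'}{2b}=O(R^{1/2}).$$

Comparison with Eq. (15) shows that $E/b\le e^{-cR^{3/2}}$ for some $c>0$, uniformly in $0\le s\le1$. Equation (13) then gives, for large $R$ and all $\theta$,

$$\begin{aligned}L_\theta\hat\rho-\partial_s\hat Q&\ge\tfrac12b(\theta-\theta_b)^2-E(1+|\theta|)\\&\ge-E(1+|\theta_b|)-\frac{E^2}{2b}>-\frac\epsilon2\,b .\end{aligned}$$

The left cutoff is treated in the same way. Outside the two cutoff regions each term of Eq. (A3) satisfies Eq. (11). Thus $v\le\Gamma+\epsilon/2$ everywhere.

Next replace $\mathrm{Ai}$ in Eq. (16) by $\mathrm{Ai}(z)-\mathrm{Ai}(Z)\mathrm{Bi}(z)/\mathrm{Bi}(Z)$, restricted to its positive arch ending at $z=Z$. The new $B_s$ is still a passage. As $Z\to\infty$ this function tends to $\mathrm{Ai}$ locally, with its derivatives, so the preceding estimates persist for large $Z$. Its zeros are simple and its second derivative vanishes there, which gives the edge form required by the Lemma.

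For large $Z$ the two Airy profiles extend beyond the cutoffs. They also overlap, because $|a_1|[\ell(s)+\ell(1-s)]>2.9>d$. Hence $\hat\rho_s$ is positive exactly on one bounded interval, and $v$ is bounded. After adding a drift $-\epsilon$, the Lemma applies to $\hat\rho_s$. With the same drift it applies to $B_s$ on $[s_0,\sigma]$ for any $s_0>0$.

The protocol has five stages.

1. Load $B_{s_0}$ from a single site, with $s_0$ so small that its support is shorter than $\epsilon$. By Eq. (8) the delay is $O(\epsilon)/h$.
2. Follow $B_s$ up to $s=\sigma$. The drift costs a delay of at most $\epsilon/h$.
3. Jump to $\hat\rho_0$ shifted backward by $2\epsilon$. The delay is $(2\epsilon+o(1))/h$.
4. Follow $\hat\rho_s$ up to $s=1$. The delay is $(d+\epsilon)/h$.
5. Perform the mirror images of stages 3, 2 and 1.

To justify stage 3, we check that $B_\sigma$ shifted forward by $2\epsilon$ has a tail function at least $\hat Q_0$. For $x<\epsilon$ that tail equals $1$. For $\epsilon\le x<4$ it exceeds $2\beta\ge\hat Q_0(x)$. For $x\ge4$ only the term $\beta B_\sigma$ contributes to $\hat Q_0$.

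The total delay is $(d+O(\epsilon)+o(1))/h$. The distance covered is $Sh^{-3}+c'/h+O(1)$, with constants $S\ge1$ and $c'$. For every large $N$ we can choose $h$ so that this distance lies between $N$ and $N+O(1)$. Since $T_n$ is nondecreasing,

$$\limsup_{N\to\infty}\frac{T_N-N}{N^{1/3}}\le\kappa+O(\epsilon).$$

Letting $\epsilon\to0$ completes the proof of Result 2.

## Appendix B: Duration of the fast-forward protocol

For $F>0$ the positive normalized ground state satisfies

$$\phi_{m+1}+\phi_{m-1}=(2+Fm-e)\phi_m,\qquad\phi_{-1}=\phi_{N+1}=0.\tag{B1}$$

With $\bar m=\sum m\phi_m^2$, we have $e\ge F\bar m\ge0$ and $\partial_Fe=\bar m$. A sine trial state on the first $n$ sites gives $e\le\pi^2/n^2+Fn$. Hence $\bar m=O(1+F^{-1/3})$ for $F\ge N^{-3}$.

Put $\Lambda_k=Q_k/\phi_k\phi_{k+1}$ and $g_k=-\partial_F\ln(\phi_{k+1}/\phi_k)$. Differentiating Eq. (B1), multiplying by $\phi_m$ and summing over $m>k$ gives

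$$\phi_k\phi_{k+1}g_k=\sum_{l>k}(l-\bar m)\phi_l^2 .$$

The sum is nonnegative, and so $g_k\ge(k-\bar m)_+\Lambda_k$. Normalization gives $\partial_F\ln\phi_l=\sum_kg_kQ_k-\sum_{k<l}g_k$. Therefore

$$-\partial_FQ_m=2\sum_kg_k\big(Q_{\max(k,m)}-Q_kQ_m\big)\ge2Q_m\sum_{k\le m}(k-\bar m)_+(1-Q_k)\Lambda_k.\tag{B2}$$

Fix a small $\epsilon>0$ and restrict to $N^{-3+\epsilon}\le F\le N^{-1-\epsilon}$. Put $n=\lfloor\epsilon N\rfloor$ and $m=N-n-1$. For $k\le m$ let $\lambda^2=F(k+n+1)$. Then $\lambda\to0$ and $\lambda n\to\infty$, uniformly.

By Eq. (B1), $\phi_{l+1}+\phi_{l-1}\le2\phi_l\cosh\lambda$ for $l\le k+n+1$. The discrete maximum principle gives, for $j=k$ and $j=k+1$,

$$\phi_{j+i}\ge r_i\phi_j,\qquad r_i=\frac{\sinh\lambda(n-i)}{\sinh\lambda n},\qquad0\le i\le n .$$

Consequently

$$\Lambda_k\ge\sum_{i=1}^nr_ir_{i-1}=\frac{1+o(1)}{2\sqrt{F(k+n+1)}} .$$

In this range of $F$ we have $\bar m=o(N)$. For $k\ge\epsilon N$, Markov's inequality gives $Q_k=o(1)$. Equation (B2) now yields

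$$\frac{|\partial_FQ_m|}{\phi_m\phi_{m+1}}\ge\frac{1-o(1)}{2F\sqrt N}\sum_{\epsilon N\le k\le m}\frac k{\sqrt{k+n+1}}=\big(1-O(\epsilon)-o(1)\big)\frac N{3F}.$$

Integration over this range contributes $(2/3-O(\epsilon)-o(1))N\ln N$ to Eq. (17). Negative $F$ contributes the same amount by reflection. Letting $\epsilon\to0$ proves Result 3.
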